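# A short proof of the classification of curvature-homogeneous Einstein four-manifolds with diagonalizable curvature

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

A pseudo-Riemannian manifold is *curvature-homogeneous* if any two of its tangent spaces are related by a linear isometry preserving the curvature tensor. Its curvature operator then has constant eigenvalues. In dimension four, after replacing $g$ by $-g$ if necessary, the signature is Riemannian, neutral or Lorentzian:
$$
{+}{+}{+}{+}\,,\qquad {-}{-}{+}{+}\,,\qquad {-}{+}{+}{+}\,. \tag{1}
$$

Derdzinski [4] classified the Einstein four-manifolds whose curvature operator is complex-diagonalizable with constant eigenvalues. Each of them is either locally symmetric or locally isometric to one of Petrov's Ricci-flat Lie groups [6]. His theorems are in fact stronger, since in the neutral and Riemannian cases their hypotheses involve only the self-dual half of the curvature. This note gives a short proof of those stronger statements.

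The Riemannian case goes back to [3]. The Lorentzian case has also been treated by Ferrando and Sáez [5], for Ricci-flat metrics with distinct eigenvalues, and by Barnes [1], for any Einstein constant. Barnes finds all sixteen derivatives of four Newman–Penrose spin coefficients and then solves a system of cubic relations case by case. The proof in [4] extracts a complex vector field $w$ from the Bianchi identity and computes the covariant derivatives of a frame built from $w$. It then uses Killing fields to show that the resulting complex Lie algebra has a real form, determines those real forms, and integrates them.

Our starting point is the same as in [4]. The eigenframe, the field $w$, and equation (13), with its consequence that $g(w,w)$ is constant, all come from there. The calculus of self-dual 2-forms is classical [2], [7], and formulae (4.a) are combined with the structure equations in [5]. The simplification comes from two steps which, as far as we know, are new in this problem.

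- The exterior product of the three connection forms of the eigenframe is closed. Together with (13), this determines the eigenvalues up to scale and reduces each structure equation to a single term. No covariant derivative of $w$ has to be solved for.
- The direction of $w$ is the only one in which the curvature is parallel, so it is real. The Poincaré lemma then gives Petrov's metric in real coordinates, without Killing fields or real forms of Lie algebras.

We use no lemma of [3] or [4], and no classification of homogeneous or symmetric spaces. Sections 1 and 2 contain the algebra and the model metrics. The results are stated in §3 and proved in §§4–7.

## §1. Preliminaries

Manifolds are connected and all data are smooth. Throughout, $(M,g)$ is a four-manifold with one of the signatures (1), oriented unless stated otherwise. Tensors may be complex, and $g$, $\nabla$, $d$ are extended complex-multilinearly. An *orthonormal frame* is a local complex frame $e_0,\dots,e_3$ with $g(e_a,e_b)=\delta_{ab}$. Its dual coframe is written $\omega^0,\dots,\omega^3$. The triple $(j,k,l)$ always denotes a cyclic permutation of $(1,2,3)$. Repeated indices are not summed, and $\sum$ means the sum over $j=1,2,3$.

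We identify bivectors, 2-forms and skew-adjoint endomorphisms by
$$
\alpha(X,Y)=g(\alpha X,Y)=\langle\alpha,X\wedge Y\rangle,\qquad (X\wedge Y)Z=g(X,Z)Y-g(Y,Z)X,
$$
so that $\operatorname{tr}(\alpha\circ\beta)=-2\langle\alpha,\beta\rangle$. The *curvature operator* $R$ is the self-adjoint map sending $X\wedge Y$ to $R(X,Y)=\nabla_Y\nabla_X-\nabla_X\nabla_Y+\nabla_{[X,Y]}$.

Let $\Lambda^\pm$ be the complex eigenbundles of the Hodge star $*$ on 2-forms, for the eigenvalues $\pm1$, or $\pm i$ if $g$ is Lorentzian. They are parallel and mutually orthogonal. In a suitably oriented orthonormal frame they have the bases
$$
\omega^0\wedge\omega^j\pm\omega^k\wedge\omega^l,\qquad j=1,2,3. \tag{2}
$$
One sees from (2) that elements of $\Lambda^+$ commute with those of $\Lambda^-$, and that the basis $\alpha_j$ of $\Lambda^+$ in (2) satisfies
$$
\alpha_j\circ\alpha_j=-\mathrm{Id},\qquad \alpha_j\circ\alpha_k=-\alpha_k\circ\alpha_j=\alpha_l. \tag{3}
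$$
These quaternion relations are invariant under $\mathrm{SO}(3,\mathbf C)$. Hence every basis of $\Lambda^+$ with $\langle\alpha_j,\alpha_m\rangle=2\delta_{jm}$ satisfies (3), possibly after changing the sign of $\alpha_3$.

If $g$ is Einstein, then $R$ commutes with $*$ (see [8]; this algebraic fact holds in every signature). Thus $R$ restricts to operators $R^\pm$ on $\Lambda^\pm$. By (2) and the first Bianchi identity, $\operatorname{tr}R^+=\operatorname{tr}R^-$.

**Remark 1.1.** In the Riemannian and neutral cases, $R^+$ is the complexification of the usual self-dual curvature operator. In the Lorentzian case, $*$ makes the real bivectors into a complex bundle of rank three. The map $\beta\mapsto\beta-i{*}\beta$ identifies this bundle with $\Lambda^+$, and its complex-linear endomorphism $R$ with $R^+$.

**Lemma 1.2.** *Let $\alpha_1,\alpha_2,\alpha_3$ satisfy* (3). *Then $\alpha_j\wedge\alpha_m=2\delta_{jm}\Omega$ for a nonzero 4-form $\Omega$, and exterior multiplication by $\alpha_j$ is injective on 1-forms. For any vector $w$, null or not, put*
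$$
\gamma=g(w,w),\qquad \eta_0=g(w,\cdot),\qquad \eta_j=\iota_w\alpha_j,\qquad \theta=\iota_w\Omega .
$$
*Then*
$$
\begin{aligned}
&\text{a)}\quad \gamma g=\eta_0^2+\eta_1^2+\eta_2^2+\eta_3^2,\qquad \gamma\alpha_j=\eta_0\wedge\eta_j+\eta_k\wedge\eta_l,\\
&\text{b)}\quad \eta_j\wedge\alpha_j=\theta,\qquad \eta_k\wedge\eta_l\wedge\alpha_j=\gamma\,\Omega,\qquad \eta_1\wedge\eta_2\wedge\eta_3=\gamma\,\theta .
\end{aligned}\tag{4}
$$

*Proof.* First let $\gamma=1$. By (3), the vectors $e_0=w$ and $e_j=\alpha_jw$ form an orthonormal basis, with $\omega^a=\eta_a$ and $\alpha_j=\omega^0\wedge\omega^j+\omega^k\wedge\omega^l$. All the claims can be read off from this, with $\Omega=\frac12\alpha_1\wedge\alpha_1=\omega^0\wedge\omega^1\wedge\omega^2\wedge\omega^3$. Each identity in (4) is homogeneous in $w$. It therefore holds whenever $\gamma\ne0$, and by continuity for all $w$. ∎

## §2. Petrov's metrics

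**Example 2.1.** Let $q=e^{2\pi i/3}$, $p\in\mathbf R\smallsetminus\{0\}$ and $\delta,\varepsilon\in\{1,-1\}$. On $\mathbf R\times\mathbf C\times\mathbf R$, with coordinates $(t,z,y)$, set
$$
g=\delta\,dt^2+\operatorname{Im}\,(e^{-2pqt}dz^2)+\varepsilon\,e^{-2pt}dy^2. \tag{5}
$$
The middle term has signature ${-}{+}$, so $g$ is never definite. It has signature ${-}{+}{+}{+}$ exactly when $\delta=\varepsilon=1$, and is neutral exactly when $\delta=-\varepsilon$. The substitution $t\mapsto-t$ changes the sign of $p$.

The metric (5) is left-invariant for the group law
$$
(t,z,y)(t',z',y')=(t+t',\,z+e^{pqt}z',\,y+e^{pt}y').
$$
The Lie algebra is the orthogonal sum of the line spanned by $u=\partial_t$ and the abelian ideal $\mathbf C\times\mathbf R$. Here $g(u,u)=\delta$, the ideal has the inner product $\operatorname{Im}zz'+\varepsilon yy'$, and $[u,(z,y)]=(pqz,py)$. These are therefore the metrics of [4, Example 4.2].

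By a *Petrov frame* we mean an orthonormal frame such that
$$
d\omega^0=0,\qquad d\omega^j=-\rho_j\,\omega^0\wedge\omega^j, \tag{6}
$$
where $\rho_1,\rho_2,\rho_3$ are the three cube roots of a nonzero complex constant. The metric (5) has one, namely
$$
\omega^0=\sqrt\delta\,dt,\qquad \omega^1=\frac{e^{-pqt}\,dz}{1+i},\qquad \omega^2=\overline{\omega^1},\qquad \omega^3=\sqrt\varepsilon\,e^{-pt}dy. \tag{7}
$$

**Lemma 2.2.** *A metric with a Petrov frame is Ricci-flat, and each of $R^\pm$ has the three distinct eigenvalues $-\rho_j^2$. Moreover, $\nabla_{e_j}e_0=-\rho_je_j$ and $\nabla_{e_0}R=0$.*

*Proof.* Equations (6) say that $[e_0,e_j]=\rho_je_j$ and $[e_k,e_l]=0$. The formulae
$$
\nabla_{e_0}e_a=0,\qquad \nabla_{e_j}e_a=-\rho_j\,(e_0\wedge e_j)e_a\qquad(a=0,\dots,3) \tag{8}
$$
thus define a torsion-free metric connection, which must be the Levi-Civita connection. They give
$$
R(e_0\wedge e_j)=-\rho_j^2\,e_0\wedge e_j,\qquad R(e_k\wedge e_l)=-\rho_k\rho_l\,e_k\wedge e_l=-\rho_j^2\,e_k\wedge e_l .
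$$
The eigenvalues of $R^\pm$ now follow from (2), and $\mathrm{Ric}=-(\sum\rho_j^2)\,g=0$. Since $R$ has constant components in a frame parallel along $e_0$, we have $\nabla_{e_0}R=0$. ∎

## §3. The classification theorems

The three theorems have a common hypothesis:

**(H)** *$(M,g)$ is an oriented Einstein four-manifold, and $R^+:\Lambda^+\to\Lambda^+$ is diagonalizable at each point, with constant eigenvalues.*

By Remark 1.1, they are Theorems 5.1, 6.1 and 7.2 of [4]. For Riemannian metrics, diagonalizability is automatic.

**Theorem 3.1.** *A Lorentzian manifold satisfying* (H) *is locally homogeneous, and one of the following holds.*

(a) *It has constant curvature.*

(b) *It is locally a product of two surfaces with equal constant Gaussian curvatures.*

(c) *It is locally isometric to the Lie group of Example* 2.1, *with a left-invariant metric* (5) *having $\delta=\varepsilon=1$.*

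*It is locally symmetric in cases* (a) *and* (b), *and is not in case* (c).

**Theorem 3.2.** *Let a neutral manifold satisfy* (H), *with $\nabla R^+\neq0$ at some point. Then it is locally isometric to the Lie group of Example* 2.1, *with a left-invariant metric* (5) *having $\delta=-\varepsilon$. In particular, it is Ricci-flat and locally homogeneous.*

**Theorem 3.3.** *On a Riemannian manifold satisfying* (H), *the operator $R^+$ is parallel.*

The next statement includes [4, Theorem 7.1].

**Corollary 3.4.** *Let an Einstein four-manifold, orientable or not, have a complex-diagonalizable curvature operator with constant eigenvalues. Then it is locally symmetric or locally isometric to a metric* (5). *If it is Riemannian, it is locally symmetric.*

## §4. Calculations in an eigenframe

Assume (H), and let $r_1,r_2,r_3$ be the eigenvalues of $R^+$. The eigenprojections are polynomials in $R^+$ with constant coefficients, so the eigenspaces form smooth subbundles. These are mutually orthogonal and span $\Lambda^+$, so each is nondegenerate. On a connected neighborhood of any point we may thus choose sections $\alpha_j$ of $\Lambda^+$ which satisfy $R\alpha_j=r_j\alpha_j$, $\langle\alpha_j,\alpha_m\rangle=2\delta_{jm}$ and (3).

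There are 1-forms $\xi_j$ such that
$$
\begin{aligned}
&\text{a)}\quad \nabla\alpha_j=\xi_l\otimes\alpha_k-\xi_k\otimes\alpha_l,\qquad d\alpha_j=\xi_l\wedge\alpha_k-\xi_k\wedge\alpha_l,\\
&\text{b)}\quad d\xi_j=-r_j\alpha_j-\xi_k\wedge\xi_l .
\end{aligned}\tag{9}
$$
Here a) holds because $\nabla$ is metric and torsion-free and preserves $\Lambda^+$. To obtain b), compare the $\alpha_l$-components in the Ricci identity
$$
(\nabla_Y\nabla_X-\nabla_X\nabla_Y+\nabla_{[X,Y]})\,\alpha_k=[R(X,Y),\alpha_k].
$$
On the left, a) gives $-(d\xi_j+\xi_k\wedge\xi_l)(X,Y)$. On the right, only the $\Lambda^+$-part $\frac12\sum r_j\alpha_j(X,Y)\,\alpha_j$ of $R(X,Y)$ contributes, and (3) gives $r_j\alpha_j(X,Y)$.

Introduce the constants $a_j=r_k-r_l$. They satisfy
$$
\sum a_j=0,\qquad \sum a_jr_j=0. \tag{10}
$$

**Lemma 4.1.** *There is a vector field $w$ such that the forms $\eta_j=\iota_w\alpha_j$ are equal to $a_j\xi_j$ for $j=1,2,3$. Moreover,*
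$$
(\nabla R^+)\alpha_j=\eta_l\otimes\alpha_k+\eta_k\otimes\alpha_l. \tag{11}
$$

*Proof.* Define $\eta_j=a_j\xi_j$. Differentiating $R^+\alpha_j=r_j\alpha_j$ and using (9.a), we get (11). Applying $d$ to (9.b) and substituting (9), we get
$$
0=-r_j(\xi_l\wedge\alpha_k-\xi_k\wedge\alpha_l)+r_k\,\xi_l\wedge\alpha_k-r_l\,\xi_k\wedge\alpha_l=-(\eta_l\wedge\alpha_k+\eta_k\wedge\alpha_l).
$$
In particular, $\eta_1\wedge\alpha_m+\eta_m\wedge\alpha_1=0$ for $m=2,3$.

As $\alpha_1$ is nondegenerate, we can define $w$ by $\iota_w\alpha_1=\eta_1$. Contracting $\alpha_1\wedge\alpha_m=0$ with $w$ gives $\eta_1\wedge\alpha_m+(\iota_w\alpha_m)\wedge\alpha_1=0$. Hence $(\eta_m-\iota_w\alpha_m)\wedge\alpha_1=0$, and $\eta_m=\iota_w\alpha_m$ by Lemma 1.2. ∎

## §5. The structure theorem

**Theorem 5.1.** *Assume* (H).

(i) *If $R^+$ has a repeated eigenvalue, then $R^+$ is parallel.*

(ii) *Otherwise, every point has a neighborhood with a Petrov frame such that $\nabla_XR^+=0$ only for multiples $X$ of $e_0$.*

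*Proof.* We use the notation of §4, and that of Lemma 1.2 for the field $w$ of Lemma 4.1. If some $a_j$ is zero, then $\iota_w\alpha_j=0$, and so $w=0$. All three forms $\eta_j$ then vanish, and (11) gives (i).

Now let $\phi=a_1a_2a_3\ne0$, and define the function $c=\gamma/\phi$. Since $\eta_j=a_j\xi_j$, the identities (4.b) read
$$
\xi_j\wedge\alpha_j=\theta/a_j,\qquad \xi_k\wedge\xi_l\wedge\alpha_j=c\,a_j\,\Omega,\qquad \xi_1\wedge\xi_2\wedge\xi_3=c\,\theta. \tag{12}
$$
We differentiate the first and the third of these, and evaluate the results using the second.

By (9) and (10), the first identity gives
$$
\begin{aligned}
d\theta/a_j&=(-r_j\alpha_j-\xi_k\wedge\xi_l)\wedge\alpha_j-\xi_j\wedge(\xi_l\wedge\alpha_k-\xi_k\wedge\alpha_l)\\
&=(-2r_j-ca_j+ca_k+ca_l)\,\Omega\;=\;-2(r_j+ca_j)\,\Omega .
\end{aligned}
$$
Writing $d\theta=-2f\,\Omega$, we thus have
$$
f=a_j(r_j+c\,a_j),\qquad j=1,2,3. \tag{13}
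$$
The $a_j^2$ are not all equal, because three nonzero numbers that agree up to sign cannot have sum zero. Subtracting two suitable equations (13), we see that $c$ is constant, and hence so is $\gamma$.

By (9.b) and (10), the third identity in (12) now gives
$$
c\,d\theta=\sum d\xi_j\wedge\xi_k\wedge\xi_l=-c\sum a_jr_j\,\Omega=0,
$$
that is, $cf=0$. The sum of the equations (13) is $3f=c\sum a_j^2$. Multiplying it by $f$, we conclude that $f=0$.

Thus $r_j=-ca_j$. As the $r_j$ are distinct, $c\ne0$, so that $\gamma\neq0$ and $\sum a_j^2=0$. Together with $\sum a_j=0$, this shows that $\prod_j(x-a_j)=x^3-\phi$. In other words, the $a_j$ are the three cube roots of $\phi$, and $a_ka_l=a_j^2$.

Substituting $r_j=-ca_j$ in (9.b) and using (4.a), we find
$$
d\xi_j=\frac{\gamma\alpha_j-\eta_k\wedge\eta_l}{a_ka_l}=\frac{\eta_0\wedge\eta_j}{a_j^2},\qquad\text{that is,}\qquad d\eta_j=\frac{\eta_0\wedge\eta_j}{a_j}.
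$$
Applying $d$ once more gives $d\eta_0\wedge\eta_j=0$ for $j=1,2,3$. By (4.a) with $\gamma\ne0$, the forms $\eta_0,\dots,\eta_3$ are a coframe. A nonzero 2-form cannot be divisible by three independent 1-forms, so $d\eta_0=0$.

Choose a constant $\kappa$ with $\kappa^2=\gamma$. The coframe $\omega^a=\eta_a/\kappa$ is orthonormal by (4.a). It satisfies (6) with $\rho_j=-\kappa/a_j$, and these are the three cube roots of $-\kappa^3/\phi$. Finally, if $\nabla_XR^+=0$, then (11) gives $\omega^j(X)=0$ for $j=1,2,3$. ∎

## §6. Real coordinates

**Lemma 6.1.** *In case* (ii) *of Theorem* 5.1, *every point has a neighborhood with coordinates in which $g$ has the form* (5). *The number $-\delta p^2$ is the only real eigenvalue of $R^+$.*

*Proof.* Take the frame of Theorem 5.1(ii) on a contractible neighborhood. By Lemma 2.2, $\nabla_{e_0}R=0$. Since $R$ is real, also $\nabla_{\bar e_0}R=0$, and so $\bar e_0$ is a multiple of $e_0$. Both are unit vectors, whence $\bar e_0=\delta e_0$ with $\delta=\pm1$. The vector field $u=\sqrt\delta\,e_0$ and the closed form $\omega^0/\sqrt\delta$ are therefore real. In particular, $\omega^0=\sqrt\delta\,dt$ for a real function $t$.

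By Lemma 2.2, the real endomorphism $-\nabla u$ of $u^\perp$ has the complex eigenvectors $e_j$, with the eigenvalues $p_j=\sqrt\delta\,\rho_j$. One of these is real, as $u^\perp$ has rank three. After renumbering the $e_j$, we thus have $(p_1,p_2,p_3)=(pq,p\bar q,p)$ with $p\in\mathbf R\smallsetminus\{0\}$.

Conjugation preserves the third eigenline and interchanges the first two. The $e_j$ are unit vectors, so $\bar e_3=\varepsilon e_3$ with $\varepsilon=\pm1$, and $\bar e_1=\pm e_2$. Changing the sign of $e_2$ if necessary, we get $\omega^2=\overline{\omega^1}$, while $\omega^3/\sqrt\varepsilon$ is real.

Equations (6) now read $d\omega^j=-p_j\,dt\wedge\omega^j$, which means that the forms $e^{p_jt}\omega^j$ are closed. The Poincaré lemma provides a complex function $z$ and a real function $y$ for which (7) holds. Since the $\omega^a$ are independent, $(t,z,y)$ is a local coordinate system. In it, $g=(\omega^0)^2+\dots+(\omega^3)^2$ equals (5). By Lemma 2.2, the eigenvalues of $R^+$ are $-\rho_j^2=-\delta p_j^2$. ∎

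## §7. Proofs of the classification theorems

Suppose first that the eigenvalues of $R^+$ are distinct. By Lemma 6.1, $g$ has the form (5) near every point. The real eigenvalue of $R^+$ determines $\delta$ and $|p|$, and the signature then determines $\varepsilon$. Hence a single model from Example 2.1 serves at all points, and $(M,g)$ is locally homogeneous. If instead an eigenvalue is repeated, then $\nabla R^+=0$ by Theorem 5.1(i).

*Proofs of Theorems 3.2 and 3.3.* Both follow from this alternative, since the metric (5) is Ricci-flat, is never Riemannian, and is neutral only for $\delta=-\varepsilon$. ∎

*Proof of Theorem 3.1.* Distinct eigenvalues lead to (c). A metric as in (c) is not locally symmetric, by Lemma 2.2 and Theorem 5.1(ii).

Now let an eigenvalue be repeated. In Lorentzian signature, conjugation interchanges $\Lambda^+$ and $\Lambda^-$. If $R^+=r\,\mathrm{Id}$, then $R^-=\bar r\,\mathrm{Id}$, and $r=\bar r$ because the two traces agree. Thus $R=r\,\mathrm{Id}$, which is (a).

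Otherwise we may assume that $r_1\ne r_2=r_3$. As in the proof of Theorem 5.1(i), all $a_j\xi_j$ vanish. So $\xi_2=\xi_3=0$, and $\alpha_1$ is parallel by (9.a). The skew-adjoint endomorphisms $\alpha_1\in\Lambda^+$ and $\bar\alpha_1\in\Lambda^-$ commute, are orthogonal to each other, and have square $-\mathrm{Id}$. Hence $\alpha_1\circ\bar\alpha_1$ is a real, parallel, self-adjoint, traceless involution. Its eigenbundles are two parallel, mutually orthogonal, nondegenerate plane fields.

By the local de Rham theorem [9], a parallel orthogonal splitting of the tangent bundle into nondegenerate subbundles comes locally from a product of metrics. So $g$ is locally a product of two surface metrics. The Einstein condition makes both Gaussian curvatures equal to the Einstein constant, which is (b). In cases (a) and (b) the metric is locally symmetric, and hence locally homogeneous. ∎

*Proof of Corollary 3.4.* Orient a connected neighborhood of any point. Both $R^\pm$ are diagonalizable there. Their characteristic polynomials are continuous and take finitely many values, so they are constant. Thus (H) holds for both orientations.

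If both $R^\pm$ have a repeated eigenvalue, then $\nabla R=0$ on the neighborhood. Otherwise $\nabla R$ vanishes nowhere on it, and $g$ is locally of the form (5), with $\delta,\varepsilon,|p|$ determined by the spectrum of $R$ and the signature. Since $M$ is connected, the same alternative holds at all points. The second one is impossible for a Riemannian metric. ∎
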